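# A short proof that maximal 2-planar graphs have at least 2n edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Reddy proved that every maximal 2-planar graph on n ≥ 5 vertices has at least 2n edges. We give a short, self-contained proof. We delete the vertices of degree two and assign each vertex of degree three to a neighbour. Each such neighbour has four edges that do not lead to the vertices assigned to it, and the bound follows.

## 1. Introduction

A graph is *2-planar* if it can be drawn in the plane with at most two crossings on each edge. It is *maximal 2-planar* if adding any edge destroys this property. All graphs are finite and simple.

A 2-planar graph on n ≥ 3 vertices has at most 5n − 10 edges [7], but maximal ones can be much sparser. Auer, Brandenburg, Gleißner and Hanauer [1] described examples with about 2.63n edges. Barát and Tóth [3] proved the lower bound n − 1 in the more general setting of saturated simple drawings. The best known lower bound is the following.

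**Theorem (Hoffmann and Reddy [5]).** *Every maximal 2-planar graph on n ≥ 5 vertices has at least 2n edges.*

A separate, computer-assisted construction in [5] shows that the bound is tight up to an additive constant. We do not revisit that construction.

The only earlier proof of the theorem known to us is the original one, which uses more than twenty lemmas. In it, vertices of low degree claim half-edges at their neighbours. The claims must be pairwise disjoint, and much of the work goes into resolving conflicts between them.

**What is new.** We prove the full theorem without such an allocation. There are two changes.

1. We count the edges at a vertex that do *not* lead to the vertices assigned to it. Four such edges suffice, however many vertices are assigned. Lemma 4 shows how to obtain all four from a single assigned vertex, in precisely the cases where claims compete in [5]. This removes the analysis of contested half-edges, the flipping argument at 2-cuts, the three allocation procedures and the system of degree inequalities.
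2. We delete all vertices of degree two at the start. This removes the charging rule for vertices of degree four, the bound on the number of degree-two neighbours, and the special conditions for degrees five and six.

**What is borrowed.** Deleting the vertices of degree two is a device from work on 1-plane graphs [2, 4]. Lemma 1(a) is from [6]. From [5] we take the rest of Lemma 1, the basic facts on vertices of degree two, the choice of drawing, and the three types of vertices of degree three. The local redrawings in Lemmas 2 and 5–7 are also adapted from [5]. Everything we use is proved below.

## 2. Minimal drawings

We draw on the sphere, with the usual conventions. Edges are simple arcs that avoid other vertices. Two edges meet in finitely many points, each a common end or a proper crossing, and no three edges cross at one point. A *drawing* always has at most two crossings per edge. It is *minimal* if it has the fewest crossings among such drawings.

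A *cell* is a component of the complement of the drawing. An edge, or a piece of an edge, is *clean* if it has no crossing in its interior. Two edges at a vertex are *consecutive* if they are next to each other in the cyclic order there. If edges ua and vb cross at α and the pieces uα and vα are clean, then u and v are *partners at α*.

Fix a maximal 2-planar graph G with n ≥ 5 vertices.

**Lemma 1.** *In a minimal drawing of G the following hold.*

*(a) Two edges have at most one common point.*

*(b) Two vertices on a common cell are joined by a clean edge. In particular, if ux and uy are consecutive clean edges, then xy is a clean edge.*

*(c) Partners are joined by a clean edge. On each crossed edge at u, the vertex u has a partner at the crossing nearest to u.*

*(d) G − v is connected for every vertex v.*

*Proof.* (a) Suppose two edges share points p and q. One of these, say p, is a crossing, so each edge has at most one other crossing. Exchange the two arcs between p and q, pull apart the resulting touchings, and cut out any loops. Both edges lose the crossing p and gain at most one crossing. No other edge gains any, and the total falls, a contradiction.

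(b) Join the two vertices inside the cell. By maximality they were already adjacent, and by minimality their edge was already clean.

(c) Partners are distinct by (a) and lie on a common cell, so (b) applies. Let α be the crossing nearest to u on an edge at u. The other edge through α has at most one further crossing, so one of its two pieces from α to an end is clean.

(d) G is connected, since otherwise its components could be drawn side by side and two of them joined. Suppose G is the union of G₁ and G₂, which share only v and both have an edge at v. In the drawing restricted to Gᵢ, the vertex v shares a cell with another vertex pᵢ. To find pᵢ, follow an edge from v, and if it is crossed, turn at its first crossing as in (c). Make these two cells the outer cells and glue the two drawings at v. Now p₁p₂ can be added, a contradiction. ∎

Suppose that ua and vb cross at α in a minimal drawing, and that u and v are partners at α. The clean arcs uα, αv and vu form a simple closed curve Δ. The four pieces at α lead to u, v, a, b in cyclic order. Hence αa and αb leave Δ on the same side. We call this the *outer* side and the other the *inner* side. An edge at u other than ua and uv is *outer* if it leaves u on the outer side.

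**Lemma 2 (sliding).** *In this situation:*

*(a) u has an outer edge. In particular, every vertex with a crossed edge has degree at least 3.*

*(b) Suppose u has degree 3 and its third edge e has at most one crossing. Then vb can be rerouted to cross e instead of ua, and the result is again a minimal drawing.*

*Proof.* Replace the piece vα of vb by a curve that follows Δ closely on the outer side, from v past u to α. It arrives between αu and αb, so it joins αb without crossing ua. It crosses exactly the outer edges at u, once each. By minimality there is at least one such edge. Both statements follow. ∎

We call the operation in (b) *sliding vb over u*.

## 3. Deleting the vertices of degree two

By Lemma 1(d), G has minimum degree at least 2. A *hermit* is a vertex of degree 2 in G. In a minimal drawing its edges are clean by Lemma 2(a). So its two neighbours are joined by a clean edge, called its *base*. Two hermits are never adjacent, since their common neighbour would be a cut vertex.

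Let H be G with all hermits deleted. Each hermit accounts for one vertex and two edges, so **it suffices to show that H has average degree at least 4.**

From now on, a *drawing of H* must have all bases clean. Such a drawing extends to G with no new crossings: draw each hermit close to its base, on either side. Thus no edge can be added to it while keeping the bases clean and at most two crossings per edge. Also, the minimal drawings of H are exactly the restrictions of the minimal drawings of G.

**Lemma 3.**

*(a) Each base belongs to only one hermit. In a drawing of H, no base is consecutive with another clean edge.*

*(b) Lemmas 1 and 2 hold for H.*

*(c) H has minimum degree at least 3.*

*Proof.* (a) Two hermits with the same base could be drawn next to each other and joined. If a base xv is consecutive with a clean edge xa, draw its hermit on the side facing xa and join it to a. Both contradict maximality.

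(b) Lemma 1(a) is inherited from G. So is Lemma 1(d), because a path through a hermit can use the base instead. The proofs of Lemmas 1(b), 1(c) and 2(a) cross no clean edge, so they apply unchanged. In Lemma 2(b), the edge e is consecutive with the clean edge uv, so it is not a base.

(c) Suppose x has at most two edges in H. They are clean by Lemma 2(a). By part (a), either x has two edges in H and no adjacent hermit, or it has at most one of each. So x has degree at most 2 in G. It is then a hermit and does not belong to H. ∎

## 4. Vertices of degree three

Degrees now refer to H, and a vertex of degree 3 is *cubic*. In a minimal drawing, a cubic vertex has *type i* if exactly i of its edges are clean. By Lemma 1(c), i is 1, 2 or 3. Any two edges at a cubic vertex are consecutive, so Lemma 1(b) gives:

(∗) *A vertex of type 3 and its neighbours span a K₄ with clean edges. In particular, its cubic neighbours also have type 3.*

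A minimal drawing of H is *admissible* if it has the fewest doubly crossed edges among minimal drawings. The lemmas of this section concern an arbitrary admissible drawing.

**Lemma 4.** *Let uv be a clean edge with u cubic. If v has at most one crossed edge, then v has at most three clean edges.*

*Proof.* Otherwise vu is one of four consecutive clean edges at v. None of them is a base, by Lemma 3(a). Let vw be any of the other three. Draw a curve from u along uv, around v, and along vw to w. It need only cross the at most two clean edges between vu and vw, once each. By maximality, u is already adjacent to w. Thus u has four neighbours, a contradiction. ∎

**Lemma 5.**

*(a) The crossed edge at a vertex of type 2 has exactly one crossing.*

*(b) No edge with exactly one crossing joins two cubic vertices.*

*Proof.* (a) Sliding over the vertex moves one crossing from its crossed edge to a clean edge. If the crossed edge had two crossings, this would reduce the number of doubly crossed edges. It also follows that sliding over a vertex of type 2 preserves admissibility.

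(b) Suppose u and u′ are cubic and uu′ is crossed only at α, by an edge vb with vα clean. Then uv and u′v are clean.

We first show that one of u, u′ has a second clean edge. If αb is clean, then ub is such an edge. Otherwise let β be the second crossing on vb, and let p be a partner of b at β. Then pb is a clean edge, and p ≠ v by Lemma 1(a). One of the pieces αu and αu′, say αu, leaves vb on the same side as βp. Following the clean pieces uα, αβ, βp shows that u and p lie on a common cell. So either up is a second clean edge at u, or p = u and ub is one.

We may therefore assume that u has type 2. Sliding vb over u gives an admissible drawing in which u′u and u′v are clean. By (a), the third edge of u′ has at most one crossing, and the slide did not affect this edge. So in the original drawing we may slide vb over u′ instead. Then u has type 3 while u′ has a crossed edge, contradicting (∗). ∎

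**Lemma 6.** *If u has type 1 and uv is its clean edge, then deg v ≥ 5.*

*Proof.* The only possible partner of u is v. So the crossed edges ua and uc of u first cross edges vb and vd, at points α and γ where u and v are partners. By Lemma 1(a) we have α ≠ γ, and hence vb ≠ vd.

Consider the closed curves uαv and uγv. By Lemma 2(a), no edge leaves u on the inner side of either. Anything drawn on an inner side would be attached to the rest of H only through v. By Lemma 1(d), both inner sides are therefore cells. Together they form a quadrilateral uαvγ with diagonal uv.

Suppose deg v ≤ 4, and let vy be the fourth edge of v if there is one. This edge is clean. Otherwise its first crossing would give v a partner, necessarily u, at a crossing other than α and γ.

Take a disc slightly larger than the quadrilateral. Edges leave it towards b, a, y, c, d in this cyclic order, with y omitted if deg v = 3. Redraw the inside of the disc as shown.

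```
  a     y     c                 y
   \    |    /                  |
    \   v   /             a-----+--u-----c
     \ /|\ /                    | /
      X | X                     |/
     / \|/ \                    v
    /   u   \                  / \
   b         d                b   d

     before                   after
```

That is, run the path a–u–c across the disc and put v on the side of b and d. Join v to u, b and d with no crossing in the disc, and let vy cross ua.

The crossings α and γ disappear, and at most one new crossing appears. Every edge still has at most two crossings. This contradicts minimality unless vy is the base of a hermit h.

In that case, place h next to u on the side of y. Join h to y alongside vy, to v across uc (which has lost a crossing), and directly to u. Draw all other hermits along their bases. This is a drawing of G + hu, contradicting maximality. ∎

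We now give every cubic vertex a *host*, a neighbour joined to it by a clean edge. The cubic vertex is a *guest* of its host. For a vertex of type 1 there is only one choice.

**Lemma 7.** *Hosts can be chosen so that, for every vertex u of type 2 or 3, its host v satisfies the following.*

*(i) v has at least two crossed edges.*

*(ii) v has clean edges to the other two neighbours of u, and neither of them is a guest of v.*

*Proof.* **Type 2.** Let uz be the crossed edge of u. By Lemma 5(a) it has a single crossing α. Choose as host a partner v of u at α. Let vb be the edge crossing uz, and let ux be the third edge of u.

The edge vx is clean by Lemma 1(b), and vz is clean because v and z are partners. By Lemma 5(b), z is not cubic. The same lemma, applied after sliding vb over u, shows that x is not cubic. This proves (ii).

If (i) fails, then by Lemma 4 the edges of v are exactly vu, vx, vz and vb. Erase the piece vα, and connect αb to u alongside αu without crossing it. Now exchange the names of u and v. Both are joined to x and z by clean edges, so this is a drawing of H with fewer crossings, a contradiction.

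**Type 3.** Let K be the clean K₄ given by (∗). Every cubic vertex of K determines this same K. Call a vertex of K *poor* if it has exactly one crossed edge, and *rich* if it has at least two. It suffices to show that K has at least as many rich vertices as cubic ones. We can then give its cubic vertices distinct rich hosts in K, and (i) and (ii) hold.

By Lemma 4, a vertex of K that is not rich has no clean edge leaving K. So every vertex of K is cubic, poor or rich. Moreover, any partner of a poor vertex lies in K and is not cubic.

- *K has one cubic vertex.* Suppose the other three are poor. Each shares its nearest crossing with a partner among the three, so all three share one crossing. But only two edges pass through it, and each has at most one end in K. Hence some vertex is rich.
- *K has two cubic vertices.* Let x and v be the other two vertices. If x is poor, its partner is v. Redraw the two cubic vertices and their five edges without crossings, close to xv and on the inner side of the corresponding curve Δ. Now x has no outer edge, contradicting Lemma 2(a). So x is rich, and by symmetry so is v.
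- *K has at least three cubic vertices.* Only the fourth vertex can have neighbours outside K, so H = K by Lemma 1(d). By Lemma 3(a) there are no bases. Hence G = K₄, contradicting n ≥ 5. ∎

## 5. Proof of the theorem

Fix an admissible drawing of H and choose hosts as in Lemma 7. We claim that **every host v has at least four edges that do not lead to its guests.** Note that a crossed edge at v never leads to a guest of v.

- If v has a guest of type 2 or 3, Lemma 7 gives two crossed edges and two clean edges of the required kind.
- If v has just one guest and it has type 1, the claim is Lemma 6.
- Otherwise v has two guests u and u′ of type 1. Each is a partner of v at the first crossings of two edges of v. These four crossed edges are distinct. Indeed, if u and u′ were partners of v at the same crossing, it would be the only crossing of an edge uu′, contrary to Lemma 5(b).

This proves the claim. In particular, no host is cubic.

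Let g(v) be the number of guests of v, and let t be the number of cubic vertices. By the claim and Lemma 3(c), every non-cubic vertex satisfies deg v ≥ 4 + g(v). Every cubic vertex has exactly one host, so

$$\sum_{v\in V(H)}(\deg v-4)\;\ge\;-t+\sum_{v\in V(H)} g(v)\;=\;0 .$$

Thus |E(H)| ≥ 2|V(H)|. Restoring the hermits adds two edges per vertex, so |E(G)| ≥ 2n. ∎
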